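\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\E}{\mathbb E\,}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\title{The nonlinear heat equation on sparse random graphs:\\ integrable graphons and the sharp rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We justify the continuum limit for degree-normalized nonlinear diffusion on sparse random graphs whose graphon is merely integrable, with almost everywhere positive degree function. The coupling and the reaction term are arbitrary Lipschitz functions. Solutions converge almost surely, uniformly on bounded time intervals and in every $L^q$, $q<\infty$, as soon as the mean degree diverges. This condition is also necessary. The proof rests on a bound for the random part of the error in terms of reciprocal expected degrees, valid with one constant for all random graphs with independent edges. For smooth nonlinearities, we find the Gaussian limit of this error and show that the rate is optimal for every graphon. The results cover power law graphs with any degree exponent greater than two.
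\end{abstract}

\section{Introduction}
A reaction-diffusion system on a network consists of copies of one differential equation, coupled along the edges of a graph. If the graph $\Gamma_n$ has node set $[n]=\{1,\dots,n\}$ and adjacency matrix $(\xi_{nij})$, the system reads
\begin{equation}\label{heat}
\dot u_{ni}=\frac1{N_{ni}}\sum_{j=1}^n\xi_{nij}D(u_{nj}-u_{ni})+f(u_{ni}),\qquad i\in[n].
\end{equation}
Here $N_{ni}$ is the degree of node $i$ or its expected value. The choice $D(s)=s$ gives the semilinear heat equation, and $D(s)=\sin s$ gives the Kuramoto model. When $\Gamma_n$ is large and is described by a graphon $W$ on the square $I^2$, $I=[0,1]$, one expects \eqref{heat} to be close to
\begin{equation}\label{clim}
\partial_tu(x,t)=\int_IU(x,y)D\big(u(y,t)-u(x,t)\big)\,dy+f(u(x,t)),
\end{equation}
where
\begin{equation}\label{kernel}
U(x,y)=\frac{W(x,y)}{G(x)},\qquad G(x)=\int_IW(x,y)\,dy .
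\end{equation}

For dense graphs, limits of this type were established by Medvedev \cite{Med14a,Med14b}. Kaliuzhnyi-Verbovetskyi and Medvedev \cite{KVM17} treated sparse $W$-random graphs \cite{BCCZ} with edge density of order $\rho_n$, where $n\rho_n\to\infty$. Their main theorem gives convergence in $L^2(0,T;L^2(I))$, without a rate. It assumes that $D$ is linear, that $W$ belongs to $L^4(I^2)$ and is continuous inside the square, and that $G$ is bounded away from zero and uniformly approximated by Riemann sums.

Much of the later work divides the coupling term by $n\rho_n$ and assumes that $G$ is bounded. In that setting, Medvedev \cite{Med19} allowed nonlinear $D$ for $W\in L^2$ and $\rho_n=n^{-\gamma}$, $\gamma<1/2$.\footnote{A remark in \cite[\S4]{Med19} extends the averaging step to degree normalization and $W\in L^1$, on the grounds that both the rows and the columns of the normalized kernel average to one. This is not true of the columns in general; see Example~\ref{ex.pl}.} The closest quantitative result we know is in \cite{KVM22}. It bounds the random error in $L^2$ by $n^{\delta}(n\rho_n)^{-1/2}$, for every $\delta>0$ and $\gamma<1$, provided that $\int W(x,y)^4dy$ is bounded. Zhang, Scott, and Du \cite{ZSD} proved stability in the cut norm for linear $D$ and $W\in L^1$ with $G\le1$. Sclosa and Tanzi \cite{ST} recently showed that, under an equicontinuity condition, action convergence of graph operators passes to the nonlinear dynamics. Their theory includes degree normalization and is the closest to the qualitative part of our main theorem. It compares sets of distributions of trajectories and does not estimate the sampling error.

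There are also results for related models. The $p$-Laplacian on sparse graphs is studied in \cite{EFE}. For interacting diffusions, bounded graphons with $n\rho_n\to\infty$ are treated in \cite{OR,BCW}, classes of unbounded graphons in \cite{Luc,CT}, and fluctuations of empirical measures in \cite{CLP,SY}. Reciprocal degrees appear in mean-field error bounds for stochastic dynamics on a given graph \cite{KR,LYZ}.

Two difficulties arise for general $W$ and $D$. First, $\int U(x,y)dx$ may be unbounded, so the diffusion operator need not be bounded on $L^2(I)$. Second, when some expected degrees are smaller than $\log n$, the degrees need not concentrate simultaneously. For non-monotone $D$, an atypical node may then amplify errors at a rate that is unbounded in $n$. We show that neither effect changes the order of the error. Let $v_n$ solve the averaged system, and let $d_{ni}$ be the expected degrees. Then
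\begin{equation}\label{intro}
\E\sum_{i=1}^n\max_{t\in[0,T]}|u_{ni}(t)-v_{ni}(t)|^q\le C\sum_{i=1}^n(1\vee d_{ni})^{-q/2},\qquad q\ge1,
\end{equation}
where $C$ depends neither on $n$ nor on the edge probabilities.\footnote{We write $a\vee b=\max\{a,b\}$ and $a\wedge b=\min\{a,b\}$.} This leads to the continuum limit for every integrable graphon for which \eqref{kernel} is defined. We also identify the leading term of $u_n-v_n$.

The division of the proof into averaging and a deterministic limit comes from \cite{KVM17}, as does the use of degree-weighted norms; see also \cite{LL} for such norms in linear autoregressions. We replace the energy estimate of \cite{KVM17} by the Feynman--Kac formula and Jensen's inequality, a combination familiar from the parabolic Anderson model \cite{GM}. We then remove the weights by raising the exponent from $q$ to $q+2$.

Section~\ref{sec.model} describes the model and states the results. Section~\ref{sec.ivp} deals with the initial value problem (IVP) for \eqref{clim} and with a priori estimates. In Section~\ref{sec.ave}, we prove \eqref{intro} and expand the error. In Section~\ref{sec.clim}, we pass to the limit and complete the proofs. The last section treats the Kuramoto model and the scaling by $n\rho_n$.

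\section{The model}\label{sec.model}
\subsection{The random graph model}
Let $(p_{nij})$ be a symmetric $n\times n$ matrix with entries in $[0,1]$. The graph $\Gamma_n$ is defined by independent Bernoulli variables $\xi_{nij}=\xi_{nji}$, $i\le j$, with $\E\xi_{nij}=p_{nij}$. Loops are permitted. Graphs with different $n$ are defined on a common probability space and may depend on each other in any way. Put
\[
\deg_n(i)=\sum_j\xi_{nij},\qquad d_{ni}=\sum_jp_{nij},\qquad m_{ni}=1\vee d_{ni},\qquad H_n(s)=\frac1n\sum_im_{ni}^{-s}.
\]

We identify vectors and matrices with step functions on the cells $I_{ni}=((i-1)/n,i/n]$ and $I_{ni}\times I_{nj}$. Given $\rho_n>0$, define the step functions
\[
W_n=\frac{p_{nij}}{\rho_n},\qquad G_n=\frac{d_{ni}}{n\rho_n}=\int_IW_n(\cdot,y)\,dy,\qquad \mu_n=\frac{m_{ni}}{n\rho_n}.
\]
We use the cut norm in the form
\[
\|K\|_\square=\sup\Big\{\Big|\int_{I^2}K(x,y)h_1(x)h_2(y)\,dxdy\Big|:\ h_1,h_2:I\to[-1,1]\text{ measurable}\Big\}\le\|K\|_{L^1}.
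\]
Our assumptions are the following.
\begin{description}
\item[W-1)] $W\in L^1(I^2)$ is symmetric and nonnegative, and $G>0$ almost everywhere (a.e.).
\item[W-2)] $\|W_n-W\|_\square\to0$.
\end{description}

\begin{lem}\label{lem.deg}
Let $\delta_n=\|W_n-W\|_\square+(n\rho_n)^{-1}$. Then $\|\mu_n-G\|_{L^1}\le\delta_n$. If \textbf{W-1)} and \textbf{W-2)} hold and $n\rho_n\to\infty$, then $H_n(s)\to0$ for every $s>0$.
\end{lem}
\begin{proof}
Taking $h_1=\operatorname{sgn}(G_n-G)$ and $h_2=1$ gives $\|G_n-G\|_{L^1}\le\|W_n-W\|_\square$. Also, $0\le\mu_n-G_n\le(n\rho_n)^{-1}$. Finally, $H_n(s)=\int_I(n\rho_n\mu_n)^{-s}dx$, and the integrand is at most one and tends to zero in measure.
\end{proof}

The usual sampling rules satisfy \textbf{W-2)}.
\begin{lem}\label{lem.sample}
Assume \textbf{W-1)} and $\rho_n\to0$. Then $W_n\to W$ in $L^1(I^2)$ in each of the following cases.
\begin{description}
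\item[A)] $p_{nij}=1\wedge\rho_nW(i/n,j/n)$, $W$ is continuous a.e., and $\int W_n\to\int W$.
\item[B)] $p_{nij}$ is the mean of $1\wedge\rho_nW$ over $I_{ni}\times I_{nj}$.
\end{description}
\end{lem}
\begin{proof}
In case A), $W_n\to W$ a.e., and Scheff\'e's lemma applies. In case B), let $\Pi_n$ denote averaging over the cells. It is a contraction on $L^1$, and $\Pi_nW\to W$ because continuous functions are dense. Thus $\|W_n-W\|_{L^1}\le\|(W-\rho_n^{-1})_+\|_{L^1}+\|\Pi_nW-W\|_{L^1}\to0$.
\end{proof}

\begin{ex}\label{ex.pl}
Let $W=(1-\alpha)^2(xy)^{-\alpha}$ and $\rho_n=n^{-\gamma}$ with $\alpha,\gamma\in(0,1)$, and use rule A). This is a power law graph with degree exponent $1+1/\alpha$. The condition $W\in L^4$ would require this exponent to exceed $5$. Both $G(x)=(1-\alpha)x^{-\alpha}$ and $\int U(x,y)dx=(1-\alpha)y^{-\alpha}$ are unbounded. We have $G_n\ge(1-\alpha)^2$, $W_n\le W$, and
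\begin{equation}\label{pl}
\|W_n-W\|_{L^1}=O\big(n^{\alpha-1}+n^{-\gamma(1-\alpha)/\alpha}\log n\big).
\end{equation}
Indeed, $n^{-1}\sum_iG(i/n)\ge1-n^{\alpha-1}$, so sampling loses at most $2n^{\alpha-1}$ of the mass of $W$. Truncation loses at most the integral of $W$ over $\{xy<\rho_n^{1/\alpha}\}$, which is bounded by $\int_0^{\rho_n^{1/\alpha}}s^{-\alpha}\log(1/s)\,ds$.
\end{ex}

\begin{ex}
Rule B) applies to every $W$ satisfying \textbf{W-1)}, including nowhere continuous graphons and those with $\operatorname{ess\,inf}G=0$. Taking $p_{nij}\in\{0,1\}$ instead, we obtain all deterministic graph sequences that converge to such a $W$ in the cut norm after rescaling.
\end{ex}

\subsection{The dynamical model}
Let $D,f:\R\to\R$ be Lipschitz. Fix $L\ge1$ that bounds their Lipschitz constants as well as $|D(0)|$ and $|f(0)|$. We consider \eqref{heat} with either of two normalizations, distinguished by a parameter $\iota$:
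\[
N_{ni}=m_{ni}\quad(\iota=0),\qquad\qquad N_{ni}=1\vee\deg_n(i)\quad(\iota=1).
\]
In both cases, the averaged model is
\begin{equation}\label{ave}
\dot v_{ni}=\frac1{m_{ni}}\sum_{j=1}^np_{nij}D(v_{nj}-v_{ni})+f(v_{ni}),\qquad i\in[n].
\end{equation}
As a step function, $v_n$ solves \eqref{clim} with $U$ replaced by $V_n(x,y)=W_n(x,y)/\mu_n(x)$. Given $g\in L^\infty(I)$, let $g_n$ be the step function of its cell averages. The initial conditions are
\[
u(\cdot,0)=g,\qquad u_n(\cdot,0)=v_n(\cdot,0)=g_n.
\]

Fix $T>0$. The letter $C$ denotes constants that depend only on $L$, $T$, $\|g\|_{L^\infty}$, and the exponent of the norm being estimated. When $D'$ and $f'$ are assumed Lipschitz, $C$ may also depend on their Lipschitz constants. \emph{It never depends on $n$, $(p_{nij})$, or $W$.}

\subsection{The main result}
The following theorems hold for both normalizations.

\begin{thm}\label{thm.main}
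Assume \textbf{W-1)}, and let $\Delta_n(x)=\max_{t\in[0,T]}|u_n(x,t)-u(x,t)|$.
\begin{description}
\item[A)] If \textbf{W-2)} holds and $n\rho_n\to\infty$, then almost surely (a.s.)
\[
\|\Delta_n\|_{L^q(I)}\to0\qquad\text{for all }q\in[1,\infty).
\]
\item[B)] For every $n$,
\[
\E\int_I\mu_n\Delta_n\,dx\le C\varepsilon_n,\qquad
\varepsilon_n:=\Big(\frac{\|W\|_{L^1}}{n\rho_n}\Big)^{1/2}+\delta_n+\int_IG|g_n-g|\,dx .
\]
If $G\ge\nu>0$, then also $\E\|\Delta_n\|_{L^1}\le C\varepsilon_n/\nu$.
\item[C)] Suppose that $W_n\to W$ in $L^1$, but $n\rho_n\not\to\infty$. Then for $D(s)=s$, $f=0$, and $g(x)=x$, the solutions $u_n$ do not converge to $u$ in probability in $L^1(I\times(0,T))$.
\end{description}
\end{thm}

Part A) contains the main theorem of \cite{KVM17}. The graphs considered there fall under Lemma~\ref{lem.sample}A), and the lower bound on degrees assumed there gives $m_{ni}=d_{ni}$ for large $n$.

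The second theorem describes the random part of the error. For differentiable $D$ and $f$, define
\begin{equation}\label{sigma}
\begin{aligned}
b(x,y,t)&=D(u(y,t)-u(x,t)),\qquad \bar b(x,t)=\int_IU(x,y)b(x,y,t)\,dy,\\
a(x,t)&=f'(u(x,t))-\int_IU(x,y)D'(u(y,t)-u(x,t))\,dy,\\
\beta(x,y,t)&=\int_0^te^{\int_s^ta(x,\tau)d\tau}\big(b(x,y,s)-\iota\,\bar b(x,s)\big)\,ds,\\
\sigma(x,t)&=\Big(\int_IU(x,y)\beta(x,y,t)^2dy\Big)^{1/2}.
\end{aligned}
\end{equation}

\begin{thm}\label{thm.sharp}\leavevmode
\begin{description}
\item[A)] Inequality \eqref{intro} holds for every $n$, every symmetric matrix $(p_{nij})$, and every $q\ge1$. If $G_n\ge\nu>0$ for large $n$, then
\[
\big\|\max_{t\in[0,T]}|u_n-v_n|\big\|_{L^q(I)}=O\big((n\rho_n)^{-1/2}\big)\qquad\text{a.s.}
\]
\item[B)] Assume \textbf{W-1)}, $W_n\to W$ in $L^1$, $\rho_n\to0$, and $n\rho_n\to\infty$. Let $D'$ and $f'$ be Lipschitz, and fix $t\in[0,T]$. Let $\mathbf x$ be uniform on $I$ and $Z$ be standard normal, independent of each other and of the graphs. Then
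\begin{equation}\label{clt}
\sqrt{n\rho_n}\,(u_n-v_n)(\mathbf x,t)\longrightarrow\frac{\sigma(\mathbf x,t)}{\sqrt{G(\mathbf x)}}\,Z\qquad\text{in distribution},
\end{equation}
and
\begin{equation}\label{lower}
\liminf_{n\to\infty}\sqrt{n\rho_n}\;\E\int_I\mu_n\Delta_n\,dx\ge\frac1{\sqrt{2\pi}}\int_I\sqrt{G(x)}\,\sigma(x,t)\,dx .
\end{equation}
If, in addition, $G_n\ge\nu>0$ for large $n$, then
\begin{equation}\label{exact}
\lim_{n\to\infty}n\rho_n\,\E\|u_n(\cdot,t)-v_n(\cdot,t)\|^2_{L^2(I)}=\int_I\frac{\sigma(x,t)^2}{G(x)}\,dx .
\end{equation}
\end{description}
\end{thm}

\begin{rem}
As $t\to0$, $\sigma^2/t^2$ tends to $\int U(b-\iota\bar b)^2dy$, evaluated at $t=0$. For $D(s)=s$ and $g(x)=x$, this is positive a.e., since $U(x,\cdot)$ is a probability density. By \eqref{lower}, the order $(n\rho_n)^{-1/2}$ in Theorem~\ref{thm.main}B) therefore cannot be improved for any $W$.
\end{rem}

\section{The IVP for the nonlocal equation}\label{sec.ivp}
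\subsection{Existence and uniqueness of solutions}
Let $K\ge0$ be a kernel with $\int_IK(x,y)dy\le1$ a.e., and consider
\begin{equation}\label{ivp}
\partial_tw(x,t)=\int_IK(x,y)D(w(y,t)-w(x,t))\,dy+f(w(x,t)),\qquad |w(x,0)|\le\|g\|_{L^\infty}.
\end{equation}

\begin{thm}
For each such initial function, \eqref{ivp} has a unique solution in $C^1([0,T];L^\infty(I))$. It has a jointly measurable version that is $C^1$ in $t$ for every $x$.
\end{thm}
\begin{proof}
The right-hand side is a $3L$-Lipschitz map of $L^\infty(I)$ to itself, so the Picard theorem applies. Choose Borel versions of $K$ and $w(\cdot,0)$ that satisfy the assumed bounds for every $x$. The same argument in the space of bounded Borel functions then gives the required version.
\end{proof}

\subsection{A priori estimates}
\begin{lem}\label{lem.bound}
Let $M=(1+\|g\|_{L^\infty})e^{3LT}$. On $[0,T]$, the solution of \eqref{ivp} satisfies
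\[
1+|w|\le M,\qquad|\partial_tw|\le3LM,\qquad|D(w(y,t)-w(x,t))|\le2LM .
\]
\end{lem}
\begin{proof}
We have $|D(s)|,|f(s)|\le L(1+|s|)$. Hence $\|\partial_tw\|_\infty\le3L(1+\|w\|_\infty)$, and the bounds follow from Gronwall's inequality.
\end{proof}

The lemma applies to $u$ and $v_n$. It applies to $u_n$ when $\iota=1$, but not when $\iota=0$, because $\deg_n(i)/m_{ni}$ can be large. The next lemma will compensate for this.

Let $(\xi_{ij})$ be a symmetric nonnegative matrix, let $m_i>0$, and put
\begin{equation}\label{gen}
(\cL y)_i=\frac1{m_i}\sum_j\xi_{ij}(y_j-y_i),\qquad S_t=e^{tL\cL}.
\end{equation}
Functions and products of vectors, and inequalities between them, are understood componentwise.

\begin{lem}\label{lem.FK}
The matrices $S_t$, $t\ge0$, are stochastic, and
\begin{equation}\label{contract}
\sum_im_i|(S_ty)_i|^k\le\sum_im_i|y_i|^k,\qquad k\ge1,\ y\in\R^n.
\end{equation}
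Let $\kappa\in[0,\infty)^n$. If $y:[0,T]\to\R^n$ is Lipschitz, $y(0)=\one$, and $\dot y\le L\cL y+\kappa y$ a.e., then
\begin{equation}\label{FK}
y(t)\le\frac1T\int_0^TS_s\,e^{T\kappa}\,ds,\qquad t\in[0,T].
\end{equation}
\end{lem}
\begin{proof}
The matrix $L\cL$ generates a Markov chain $(X_s)$ on $[n]$. By symmetry, $\sum_im_i(\cL y)_i=0$ for all $y$, so $(m_i)$ is an invariant measure. Together with $|S_ty|^k\le S_t|y|^k$, this gives \eqref{contract}.

The matrix $A=L\cL+\operatorname{diag}\kappa$ has nonnegative off-diagonal entries, so $e^{tA}$ has nonnegative entries. Variation of constants gives $y(t)\le e^{tA}\one$. Let $\mathbf E_i$ denote expectation for the chain started at $i$. By the Feynman--Kac formula, $\kappa\ge0$, and Jensen's inequality,
\[
(e^{tA}\one)_i=\mathbf E_i\exp\int_0^t\kappa_{X_s}ds\le\mathbf E_i\exp\int_0^T\kappa_{X_s}ds\le\frac1T\int_0^T\mathbf E_i\,e^{T\kappa_{X_s}}ds.\qedhere
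\]
\end{proof}

\section{Averaging}\label{sec.ave}
In this section, $n$ and the edge probabilities are arbitrary, and no graphon is involved. We drop the index $n$, so that $u_i=u_{ni}$ and $v_i=v_{ni}$. Set
\[
\phi_i=u_i-v_i,\qquad\phi_i^*=\max_{t\in[0,T]}|\phi_i(t)|,\qquad m_*=\min_im_i,\qquad\eta_{ij}=\xi_{ij}-p_{ij}.
\]

\subsection{The size of the error}
\begin{thm}\label{thm.ave}
Let $q\ge1$.
\begin{description}
\item[A)] For $\ell\in\{0,1\}$, we have $\E\sum_im_i^\ell(\phi_i^*)^q\le C\sum_im_i^{\ell-q/2}$.
\item[B)] For every $\epsilon>0$,
\[
\P\Big(\frac1n\sum_i(\phi_i^*)^q>CH_n(q/2)+\epsilon\,m_*^{-q/2}\Big)\le\frac C{\epsilon^4n^2}.
\]
\item[C)] If $n\ge2$ and $m_*\ge\log n$, then $\P\big(\max_i\phi_i^*>C\sqrt{(\log n)/m_*}\big)\le4n^{-2}$.
\end{description}
\end{thm}

Part C) is not needed later. For earlier results on uniform convergence, see \cite{NNSP}.

We first estimate the noise at a single node. The functions $b_{ij}(t)=D(v_j(t)-v_i(t))$ are deterministic. By Lemma~\ref{lem.bound}, they are Lipschitz, with $|b_{ij}|\le2LM$ and $|\dot b_{ij}|\le6L^2M$ a.e. For $J\subset[n]$, let
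\[
\zeta_i(J)=\frac1{m_i}\bigg(\Big|\sum_{j\in J}\eta_{ij}\Big|+\Big|\sum_{j\in J}\eta_{ij}b_{ij}(0)\Big|+\int_0^T\Big|\sum_{j\in J}\eta_{ij}\dot b_{ij}(t)\Big|\,dt\bigg).
\]
Put $\zeta_i^+=\zeta_i(\{j:j\ge i\})$, $\zeta_i^-=\zeta_i(\{j:j<i\})$, and $\zeta_i=\zeta_i^++\zeta_i^-$. The quantities
\[
\theta_i=\frac1{m_i}\sum_j\eta_{ij},\qquad z_i(t)=\frac1{m_i}\sum_j\eta_{ij}b_{ij}(t),\qquad r_i=\frac{\deg(i)}{m_i}
\]
then satisfy
\begin{equation}\label{noise}
|\theta_i|+|z_i(t)|\le\zeta_i\quad(0\le t\le T),\qquad r_i\le1+\zeta_i .
\end{equation}
Finally, let $Y_i^\pm=\sqrt{m_i}\,\zeta_i^\pm$, $Y_i=Y_i^++Y_i^-$, and $B=18L^2M(1+T)$.

\begin{lem}\label{lem.noise}
Each of the families $(Y_i^+)_{i\in[n]}$ and $(Y_i^-)_{i\in[n]}$ consists of independent variables. For $\lambda\ge0$,
\begin{equation}\label{mgf}
\E e^{\lambda Y_i^\pm}\le2\exp\big(B^2\lambda^2e^{B\lambda/\sqrt{m_i}}\big).
\end{equation}
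The same bound holds with $Y_i^\pm$ replaced by $m_i^{-1/2}|\sum_jc_j\eta_{ij}|$, for any deterministic $|c_j|\le B$.
\end{lem}
\begin{proof}
Within each family, different variables depend on disjoint sets of edges. For real $s$,
\[
\E e^{s\eta_{ij}}\le\exp\big(p_{ij}(e^s-1-s)\big)\le\exp\big(p_{ij}s^2e^{|s|}\big).
\]
Take $s=\pm\lambda c_j/\sqrt{m_i}$, multiply over $j$, and use $d_i\le m_i$ and $e^{|x|}\le e^x+e^{-x}$. This proves the last assertion.

The variable $Y_i^\pm$ is an average of variables of this form. Their coefficients are $3$, $3b_{ij}(0)$, and $3T\dot b_{ij}(t)$ for $j\in J$, and zero otherwise. The corresponding weights are $1/3$, $1/3$, and $dt/(3T)$. Jensen's inequality now gives \eqref{mgf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ave}]
\emph{Step 1. A pathwise bound.} Subtracting \eqref{ave} from \eqref{heat} gives
\begin{equation}\label{diff}
\dot\phi_i=\frac1{m_i}\sum_j\xi_{ij}\big[D(u_j-u_i)-b_{ij}\big]+f(u_i)-f(v_i)+z_i+\omega_i,
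\end{equation}
where
\begin{equation}\label{omega}
\omega_i=-\tilde\theta_iF_i,\qquad\tilde\theta_i=\frac{N_i-m_i}{m_i},\qquad F_i=\frac1{N_i}\sum_j\xi_{ij}D(u_j-u_i).
\end{equation}
If $\iota=0$, then $\omega=0$. If $\iota=1$, then $|\tilde\theta_i|\le|\theta_i|$, and $|F_i|\le2LM$ by Lemma~\ref{lem.bound}. In both cases, $|z|+|\omega|\le2LM\zeta$.

Let $(Py)_i=m_i^{-1}\sum_j\xi_{ij}y_j$, so that $Py=\cL y+ry$ with $\cL$ as in \eqref{gen}. By \eqref{noise} and \eqref{diff},
\[
|\dot\phi|\le LP|\phi|+L(r+1)|\phi|+2LM\zeta\le L\cL|\phi|+L(3+2\zeta)|\phi|+2LM\zeta .
\]
Consequently, $y=\one+M^{-1}e^{-3Lt}|\phi|$ satisfies $y(0)=\one$ and $\dot y\le L\cL y+2L\zeta y$ a.e. From \eqref{FK} and $S_s\one=\one$, we obtain
\begin{equation}\label{path}
\phi^*\le\frac{Me^{3LT}}T\int_0^TS_sh\,ds,\qquad h=e^{2LT\zeta}-\one .
\end{equation}

\emph{Step 2. Weighted norms.} By convexity, $e^{\tau x}-1\le\tau e^x$ for $\tau\in[0,1]$. With $\tau=m_i^{-1/2}$, this gives $h_i\le m_i^{-1/2}e^{2LTY_i}$. By \eqref{path}, Jensen's inequality, and \eqref{contract},
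\begin{equation}\label{weighted}
\sum_im_i(\phi_i^*)^k\le C\sum_im_i^{1-k/2}e^{2kLTY_i},\qquad k\ge1 .
\end{equation}
Since $e^{\lambda Y_i}\le e^{2\lambda Y_i^+}+e^{2\lambda Y_i^-}$ and $m_i\ge1$, Lemma~\ref{lem.noise} yields A) for $\ell=1$.

\emph{Step 3. Removing the weights.} For $x\ge0$ and $m>0$,
\[
x^q\le m^{-q/2}+mx^{q+2},
\]
as one sees by considering $mx^2\le1$ and $mx^2>1$ separately. Combine this with \eqref{weighted} for $k=q+2$. With $\lambda=4(q+2)LT$, we get
\begin{equation}\label{unweighted}
\sum_i(\phi_i^*)^q\le C\sum_im_i^{-q/2}\big(e^{\lambda Y_i^+}+e^{\lambda Y_i^-}\big).
\end{equation}
Taking expectations proves A) for $\ell=0$.

\emph{Step 4. Deviations.} For either choice of sign, the variables $Q_i=(m_*/m_i)^{q/2}e^{\lambda Y_i^\pm}$ are independent, and $\E Q_i^4\le C$. Hence $\E\big(\sum_i(Q_i-\E Q_i)\big)^4\le Cn^2$. Markov's inequality and \eqref{unweighted} give B).

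For C), apply \eqref{mgf} with $\lambda=\sqrt{\log n}\le\sqrt{m_*}$. With $B_1=B^2e^B+3$, it gives $\P(Y_i^\pm>B_1\sqrt{\log n})\le2n^{-3}$. Thus, outside an event of probability at most $4n^{-2}$, we have $\max_i\zeta_i\le2B_1\sqrt{(\log n)/m_*}\le2B_1$. Then $h\le C\zeta$, and C) follows from \eqref{path}.
\end{proof}

Theorem~\ref{thm.sharp}A) now follows. Inequality \eqref{intro} is part A) with $\ell=0$. If $G_n\ge\nu$, then $m_*\ge\nu n\rho_n$. Since $H_n(q/2)\le m_*^{-q/2}$, the almost sure bound follows from part B) with $\epsilon=1$ and the Borel--Cantelli lemma.

\subsection{The leading term}
Assume now that $D'$ and $f'$ are Lipschitz. The discrete counterparts of \eqref{sigma} are
\begin{gather*}
c_{ij}=D'(v_j-v_i),\qquad a_i=f'(v_i)-\frac1{m_i}\sum_jp_{ij}c_{ij},\qquad\bar b_i=\frac1{m_i}\sum_jp_{ij}b_{ij},\\
\beta_{ij}(t)=\int_0^te^{\int_s^ta_i(\tau)d\tau}\big(b_{ij}(s)-\iota\,\bar b_i(s)\big)\,ds .
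\end{gather*}
They are deterministic, with $|c_{ij}|\le L$, $|a_i|\le2L$, and $|\bar b_i|,|\beta_{ij}|\le C$. Define
\[
\psi_i(t)=\frac1{m_i}\sum_j\beta_{ij}(t)\eta_{ij}.
\]
This is a sum of independent variables that involves only the edges at $i$. It satisfies
\begin{equation}\label{psi}
\dot\psi=a\psi+z-\iota\,\theta\bar b,\qquad\psi(0)=0 .
\end{equation}
In particular, $|\psi|\le C\zeta$.

\begin{thm}\label{thm.expand}
We have
\[
\E\max_{t\in[0,T]}\frac1n\sum_im_i\big(\phi_i(t)-\psi_i(t)\big)^2\le CH_n(1).
\]
\end{thm}

Write $H=nH_n(1)=\sum_im_i^{-1}$ and $(P_cy)_i=m_i^{-1}\sum_j\xi_{ij}c_{ij}y_j$. The following lemma shows that the fluctuations at the neighbors of a node largely cancel.

\begin{lem}\label{lem.cancel}
For each $t\in[0,T]$, $\E\sum_im_i(P_c\psi)_i^2\le CH$.
\end{lem}
\begin{proof}
Fix $i$, and let $A_i=\sum_j\xi_{ij}/m_j$ and $\bar A_i=\E A_i$. Decompose
\[
m_i(P_c\psi)_i=\xi_{ii}c_{ii}\psi_i+\sum_{j\ne i}\frac{\xi_{ij}c_{ij}\beta_{ji}}{m_j}\eta_{ji}+\sum_{j\ne i,\,k\ne i}\frac{\xi_{ij}c_{ij}\beta_{jk}}{m_j}\eta_{jk}.
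\]
The first term has second moment at most $C\E\zeta_i^2\le C/m_i$. The second is bounded in absolute value by $CA_i$. By independence and $m_j\ge1$, $\E A_i^2\le\bar A_i^2+\bar A_i$.

Condition on the edges at $i$. The third term is then a sum of independent centered variables indexed by the unordered pairs $\{j,k\}$, each pair occurring at most twice. Its conditional second moment is at most $C\sum_{j,k}\xi_{ij}m_j^{-2}p_{jk}\le CA_i$. Therefore,
\[
\E\sum_im_i(P_c\psi)_i^2\le C\sum_im_i^{-1}\big(m_i^{-1}+\bar A_i+\bar A_i^2\big).
\]
Clearly, $\sum_im_i^{-2}\le H$. By the symmetry of $(p_{ij})$,
\[
\sum_i\frac{\bar A_i}{m_i}=\sum_{i,j}\frac{p_{ij}}{m_im_j}\le\frac12\sum_{i,j}p_{ij}\big(m_i^{-2}+m_j^{-2}\big)=\sum_j\frac{d_j}{m_j^2}\le H .
\]
By the Cauchy--Schwarz inequality, $\bar A_i^2\le d_i\sum_jp_{ij}m_j^{-2}$, so $\sum_i\bar A_i^2/m_i\le H$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.expand}]
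\emph{Step 1. Two classes of remainders.} Call a random vector $x$, possibly depending on $t$, \emph{first order} if
\begin{equation}\label{order}
\E\sum_im_i|x_i|^k\le C_kH
\end{equation}
for all $k\ge4$. Call it \emph{second order} if \eqref{order} holds for all $k\ge2$. The constants must be uniform in $t$, $n$, and $(p_{ij})$. By Lemma~\ref{lem.noise} and Theorem~\ref{thm.ave}A), the vectors
\[
m^{-1/2},\qquad\zeta,\qquad\phi,\qquad\psi,\qquad w_i:=\frac1{m_i}\sum_j\eta_{ij}c_{ij}
\]
are first order.

Both classes are closed under sums and domination. Since $|xy|^k\le|x|^{2k}+|y|^{2k}$, a product of two first order vectors is second order. In particular, multiplication by $1+\zeta$ preserves each class.

The operator $P$ also preserves each class. Indeed, H\"older's inequality and \eqref{noise} give
\[
m_i|(Px)_i|^k\le r_i^{k-1}\sum_j\xi_{ij}|x_j|^k\le2^k\sum_j\xi_{ij}\big(|x_j|^k+|x_j|^{2k}+\zeta_i^{2k}\big).
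\]
Summing over $i$ and using $\sum_i\xi_{ij}=m_jr_j$, we obtain
\[
\sum_im_i|(Px)_i|^k\le2^k\sum_im_i(1+\zeta_i)\big(|x_i|^k+|x_i|^{2k}+\zeta_i^{2k}\big).
\]
The expectation of the right-hand side is at most $C_kH$, by \eqref{order} for $(1+\zeta)x$ and $(1+\zeta)\zeta$.

\emph{Step 2. Linearization.} Taylor's formula in \eqref{diff} gives
\[
\big|\dot\phi-(a\phi+P_c\phi+z+\omega)\big|\le|w\phi|+C\big(P(\phi^2)+(1+r)\phi^2\big).
\]
The right-hand side is second order.

Next, we show that $\omega+\iota\theta\bar b$ is second order. For $\iota=0$, it vanishes. For $\iota=1$, \eqref{omega} gives
\[
\omega+\theta\bar b=-\tilde\theta(F-\bar b)-(\tilde\theta-\theta)\bar b .
\]
Here $|\tilde\theta|\le\zeta$ and $|F-\bar b|\le|z|+|\omega|+LP|\phi|+Lr|\phi|$ are both first order. Moreover, $|\tilde\theta-\theta|\le m^{-1}$, because $N_i-\deg(i)$ and $m_i-d_i$ lie in $[0,1]$. This proves the claim.

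\emph{Step 3. Conclusion.} Let $\chi=\phi-\psi$. By \eqref{psi} and Step 2,
\[
\dot\chi=a\chi+P_c\chi+P_c\psi+R_0,
\]
with $R_0$ second order. Since $|P_c\chi|\le L\cL|\chi|+L(1+\zeta)|\chi|$,
\[
|\dot\chi|\le L\cL|\chi|+3L|\chi|+R,\qquad R:=|P_c\psi|+|R_0|+L\zeta|\chi| .
\]
The vector $\zeta|\chi|$ is second order. By Lemma~\ref{lem.cancel}, it follows that $\E\sum_im_iR_i(t)^2\le CH$. Variation of constants gives $|\chi(t)|\le e^{3LT}\int_0^tS_{t-s}R(s)\,ds$. Hence, by \eqref{contract},
\[
\max_{t\in[0,T]}\sum_im_i\chi_i(t)^2\le Te^{6LT}\int_0^T\sum_im_iR_i(s)^2ds .
\]
Taking expectations completes the proof.
\end{proof}

\section{The continuum limit}\label{sec.clim}
We restore the index $n$ and assume \textbf{W-1)} throughout this section.

\subsection{Convergence of the averaged model}
\begin{thm}\label{thm.det}
Let $e_n^*(x)=\max_{t\in[0,T]}|v_n(x,t)-u(x,t)|$. Then
\begin{equation}\label{det}
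\int_I(\mu_n+G)\,e_n^*\,dx\le C\Big(\delta_n+\int_IG|g_n-g|\,dx\Big).
\end{equation}
If $\delta_n\to0$, then $\|e_n^*\|_{L^q}\to0$ for every $q<\infty$.
\end{thm}

To use the cut norm, we separate the variables in $D$ by a Fourier expansion. This device is known; see, for example, \cite{OR,DM}.

\begin{lem}\label{lem.cut}
If $K\in L^1(I^2)$ and $w:I\to[-M,M]$ is measurable, then
\[
\int_I\Big|\int_IK(x,y)D(w(y)-w(x))\,dy\Big|\,dx\le C\|K\|_\square .
\]
\end{lem}
\begin{proof}
Extend $D$ from $[-2M,2M]$ by reflection to an $8M$-periodic, $L$-Lipschitz function $\sum_k\hat D_ke^{\mathrm i\lambda_ks}$, where $\lambda_k=\pi k/(4M)$. Parseval's identity for the derivative gives $\sum_kk^2|\hat D_k|^2\le C$. Since $|\hat D_0|\le C$, the Cauchy--Schwarz inequality yields $\sum_k|\hat D_k|\le C$. The integral in the statement is at most
\[
\sum_k|\hat D_k|\int_I\Big|\int_IK(x,y)e^{\mathrm i\lambda_kw(y)}dy\Big|\,dx\le2\|K\|_\square\sum_k|\hat D_k|.\qedhere
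\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.det}]
Let $e=v_n-u$, and let $b$ be as in \eqref{sigma}. We have $\mu_nV_n=W_n$ and $\mu_nU=W+(\mu_n-G)U$. Subtracting the equations and using Lemma~\ref{lem.bound}, we get, for a.e. $x$,
\begin{align*}
\mu_n(x)|\partial_te(x,t)|\le{}&L\int_IW_n(x,y)\big(|e(x,t)|+|e(y,t)|\big)dy+L\mu_n(x)|e(x,t)|\\
&+\Big|\int_I(W_n-W)(x,y)\,b(x,y,t)\,dy\Big|+2LM|\mu_n(x)-G(x)| .
\end{align*}
Integrate in $x$. By the symmetry of $W_n$, the inequality $G_n\le\mu_n$, and Lemmas~\ref{lem.deg} and~\ref{lem.cut},
\[
\int_I\mu_n|\partial_te|\,dx\le3L\int_I\mu_n|e|\,dx+C\delta_n .
\]
Thus $\mathcal E(t)=\int_I\mu_n\max_{s\le t}|e(x,s)|\,dx$ satisfies $\mathcal E(t)\le\mathcal E(0)+\int_0^t(3L\mathcal E(s)+C\delta_n)\,ds$. Gronwall's inequality gives $\mathcal E(T)\le C(\mathcal E(0)+\delta_n)$. Since $|e|\le2M$, replacing $\mu_n$ by $G$ changes $\mathcal E(t)$ by at most $2M\delta_n$. This proves \eqref{det}.

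The functions $g_n$ are uniformly bounded and converge to $g$ in $L^1$, so $\int G|g_n-g|\to0$. If $\delta_n\to0$, then \eqref{det} and $G>0$ imply that $e_n^*\to0$ in measure. As $e_n^*\le2M$, it also converges in $L^q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}
We have $\Delta_n\le\phi_n^*+e_n^*$, where $\phi_n^*$ is the step function with values $\phi_{ni}^*$.

\textbf{A)} By Lemma~\ref{lem.deg}, $H_n(q/2)\to0$. Apply Theorem~\ref{thm.ave}B) with $m_*\ge1$, for integer $q$ and rational $\epsilon$. By the Borel--Cantelli lemma, a.s. $\|\phi_n^*\|_{L^q}\to0$ for all $q<\infty$. Theorem~\ref{thm.det} gives the same for $e_n^*$.

\textbf{B)} Theorem~\ref{thm.ave}A) with $\ell=q=1$ gives
\[
\E\int_I\mu_n\phi_n^*\,dx\le\frac C{\sqrt{n\rho_n}}\int_I\sqrt{\mu_n}\,dx\le C\Big(\frac{\|W\|_{L^1}+\delta_n}{n\rho_n}\Big)^{1/2}\le C\varepsilon_n,
\]
where we used $(n\rho_n)^{-1}\le\delta_n$. Together with \eqref{det}, this proves the first bound.

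If $G\ge\nu$, then $\|W\|_{L^1}\ge\nu$, and the set $\{\mu_n<\nu/2\}$ has measure at most $2\delta_n/\nu$. Hence
\[
\E\|\phi_n^*\|_{L^1}\le CH_n(1/2)\le C\big((\nu n\rho_n/2)^{-1/2}+2\delta_n/\nu\big)\le C\varepsilon_n/\nu .
\]
By \eqref{det}, $\|e_n^*\|_{L^1}\le C\varepsilon_n/\nu$ as well.

\textbf{C)} Pass to a subsequence along which $n\rho_n\le R<\infty$. Let $E_n$ be the union of the cells $I_{ni}$ for which $p_{nij}>1/2$ for some $j$. Since $\rho_n\to0$ and $(W_n)$ is uniformly integrable,
\[
|E_n|\le2n\rho_n\int_{\{W_n>1/(2\rho_n)\}}W_n\,dxdy\to0 .
\]
For $p\in[0,1/2]$, we have $1-p\ge4^{-p}$. So a node whose cell lies outside $E_n$ is isolated with probability at least $4^{-d_{ni}}\ge4^{-RG_n}$. An isolated node keeps its initial value. Therefore,
\[
\E\|u_n-u\|_{L^1(I\times(0,T))}\ge\int_0^T\!\!\int_{I\setminus E_n}4^{-RG_n}|g_n-u|\,dxdt\longrightarrow\int_0^T\!\!\int_I4^{-RG}|g-u|\,dxdt .
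\]
If the limit were zero, $g$ would be stationary, that is, $\int W(x,y)(y-x)\,dy=0$ a.e. Multiplying by $x$, integrating, and symmetrizing would give $\int W(x,y)(x-y)^2dxdy=0$, contrary to \textbf{W-1)}. Hence the limit is positive. Finally, $u$ is bounded and $0\le u_n\le1$ by the maximum principle. Convergence in probability would therefore imply convergence in mean, which we have just excluded.\qed

\subsection{Proof of Theorem~\ref{thm.sharp}B)}
\emph{Step 1. Reduction to independent sums.} Let $\Phi_n$ and $\Psi_n$ be the step functions with values $\sqrt{m_{ni}}\,\phi_{ni}(t)$ and $\sqrt{m_{ni}}\,\psi_{ni}(t)$. By definition, Theorem~\ref{thm.expand}, and Lemma~\ref{lem.deg},
\begin{equation}\label{reduce}
\sqrt{n\rho_n}\,(u_n-v_n)(\cdot,t)=\frac{\Phi_n}{\sqrt{\mu_n}},\qquad\E\|\Phi_n-\Psi_n\|_{L^2}^2\le CH_n(1)\to0 .
\end{equation}
For each $x$, $\Psi_n(x)$ is a sum of independent centered variables, each bounded by $C(n\rho_n\mu_n(x))^{-1/2}$. Its variance is
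\[
\sigma_n(x)^2=\int_IV_n(x,y)\big(1-\rho_nW_n(x,y)\big)\beta_n(x,y,t)^2\,dy\le C .
\]
Here and below, $\beta_n$, $b_n$, $\bar b_n$, and $a_n$ are the step functions built from the coefficients in Section~\ref{sec.ave}.

\emph{Step 2. Convergence of the variance.} We have $V_n=W_n/\mu_n\to U$ in measure and $\int V_n\le1=\int U$. By dominated convergence, $\|V_n-U\|_{L^1}\le2\int(U-V_n)_+\to0$. Consequently, if uniformly bounded functions $k_n$ converge to $k$ in measure on $I^2$, then
\begin{equation}\label{pass}
\int_IV_nk_n\,dy\to\int_IUk\,dy\qquad\text{in }L^1(I).
\end{equation}
By Theorem~\ref{thm.det}, $v_n(\cdot,s)\to u(\cdot,s)$ in measure for each $s$. With \eqref{pass}, this shows that $b_n$, $\bar b_n$, and $a_n$ converge in $L^1$ to $b$, $\bar b$, and $a$ for each $s$. All these functions are uniformly bounded, so integration in time gives $\beta_n(\cdot,\cdot,t)\to\beta(\cdot,\cdot,t)$ in $L^1(I^2)$. Also, $0\le\rho_nW_n\le1$ and $\rho_nW_n\to0$ in $L^1$. Applying \eqref{pass} once more, we find that $\sigma_n^2\to\sigma(\cdot,t)^2$ in $L^1(I)$.

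\emph{Step 3. The limits.} Every subsequence has a further subsequence along which $\mu_n(x)\to G(x)\in(0,\infty)$ and $\sigma_n(x)\to\sigma(x,t)$ for a.e. $x$. It suffices to argue along such subsequences. By the Lindeberg theorem, $\Psi_n(x)\to\sigma(x,t)Z$ in distribution for a.e. $x$. (If $\sigma(x,t)=0$, this follows from Chebyshev's inequality.) Integrating over $x$, we see that $(\Psi_n/\sqrt{\mu_n})(\mathbf x)$ has the limit stated in \eqref{clt}. By \eqref{reduce}, $((\Phi_n-\Psi_n)/\sqrt{\mu_n})(\mathbf x)\to0$ in probability. This proves \eqref{clt}.

For a centered variable $\Psi$ and a constant $c$, we have $|c|\le\E|\Psi+c|$, and so $\E|\Psi|\le2\E|\Psi+c|$. Since $v_n-u$ is deterministic, it follows that
\[
\sqrt{n\rho_n}\,\E\int_I\mu_n\Delta_n\,dx\ge\frac12\int_I\sqrt{\mu_n}\,\E|\Psi_n|\,dx-\|\mu_n\|_{L^1}^{1/2}\big(\E\|\Phi_n-\Psi_n\|_{L^2}^2\big)^{1/2}.
\]
Fatou's lemma, \eqref{reduce}, and $\E|Z|=\sqrt{2/\pi}$ give \eqref{lower}.

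Finally, if $G_n\ge\nu$, then $1/\mu_n\le1/\nu$. By \eqref{reduce}, the limit in \eqref{exact} equals $\lim\int\sigma_n^2/\mu_n\,dx=\int\sigma^2/G\,dx$.\qed

\section{Discussion}
We end with two applications and indicate what the method leaves open.

\subsection{The Kuramoto model}
The nonlinear extension outlined in \cite{KVM17} requires $D$ to be odd, with $sD(s)\ge0$. Neither property was used above. Our results therefore apply to $D(s)=\pm\sin(s+s_0)$, that is, to attractive or repulsive coupling with any phase lag.

Consider the power law graphs of Example~\ref{ex.pl} with Lipschitz $g$. For all $\alpha,\gamma\in(0,1)$, Theorem~\ref{thm.main}B) and \eqref{pl} give
\[
\E\|\Delta_n\|_{L^1}=O\big(n^{-(1-\gamma)/2}+n^{\alpha-1}+n^{-\gamma(1-\alpha)/\alpha}\log n\big).
\]
The first term comes from the randomness of the graph, and the other two from the discretization and truncation of $W$. By Theorem~\ref{thm.sharp}A), the random part of the error is a.s. $O(n^{-(1-\gamma)/2})$ in every $L^q$, $q<\infty$. This includes the range $\alpha\ge1/2$, where $W\notin L^2$.

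\subsection{An alternative scaling and other graph models}
Suppose that $N_{ni}=n\rho_n\to\infty$ in \eqref{heat}, that \textbf{W-2)} holds, and that $G_n\le R$ for all $n$. The limit is then \eqref{clim} with $W$ in place of $U$.

To see this, note that for $\iota=0$ the proof of Theorem~\ref{thm.ave} uses only that the numbers $m_i$ are deterministic and satisfy $m_i\ge1\vee d_i$. For large $n$, we may thus take $m_i=Rn\rho_n$ and replace $D$ by $RD$. The proof of Theorem~\ref{thm.det} applies with the kernel $W/R$ and with both weights $\mu_n$ and $G$ replaced by $R$. We obtain the conclusion of Theorem~\ref{thm.main}A) and the almost sure bound of Theorem~\ref{thm.sharp}A). For undirected graphs and bounded data, this removes both the factor $n^\delta$ and the fourth moment condition from the averaging estimate of \cite{KVM22}.

We do not treat this scaling when $G$ is unbounded. Directed graphs and unbounded initial data, which \cite{Med19,KVM22} allow under bounded degree conditions, are also not covered. Symmetry enters our argument through the invariant measure in Lemma~\ref{lem.FK}, and a directed analogue of \eqref{intro} would require a substitute for it.

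\end{document}
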